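\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Ca{\mathfrak{A}}
\newcommand\Cb{\mathfrak{B}}
\newcommand\Cc{\mathfrak{C}}
\newcommand\Ce{\mathfrak{E}}
\newcommand\Vw{\mathbf{V}_{\mathrm{w}}}
\newcommand\Rp{\mathbb{R}_+}
\newcommand\creal{\overline{\mathbb{R}}_+}
\newcommand\diff{\smallsetminus}
\newcommand\dc{\mathop{\downarrow}}

\begin{document}

\title{Algebras of the valuation monad need not be locally convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an algebra of the extended valuation monad $\Vw$ on $T_0$ spaces that contains $[0,\infty]$ and has only three convex open subsets: the empty set, the complement of $0$, and the whole space. It is quasi-Polish, and it is a complete lattice in its Scott topology. This answers a question of Goubault-Larrecq and Jia, and shows that barycenters in the style of Choquet cannot describe all $\Vw$-algebras. No set of test cones does better than $[0,\infty]$: the category of $\Vw$-algebras has no cogenerating set. Local convexity may also fail when barycenters are unique, and even for Polish algebras of the monad of probability measures.
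\end{abstract}

\maketitle

\section{Introduction}

Choquet defines the barycenter of a measure by prescribing the value of every continuous linear functional at it \cite{Choquet}. In a locally convex vector space, this singles out at most one point. Cohen, Escard\'o and Keimel \cite{CEK} carried the definition over to topological cones, in order to describe the Eilenberg-Moore algebras of the monad $\Vw$ of continuous valuations on $T_0$ spaces.

That approach depends on a supply of linear functionals. Every $\Vw$-algebra is a \emph{weakly locally convex} cone, meaning that each point has a base of convex neighborhoods \cite{GLJ19}. But the separation theorem for cones calls for \emph{local convexity}, namely for bases of convex \emph{open} neighborhoods. Goubault-Larrecq and Jia ask whether every $\Vw$-algebra is locally convex \cite[Section~5]{GLJ24}. We show that the answer is no, in the following strong forms.
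\begin{itemize}
\item There is a quasi-Polish $\Vw$-algebra $\Cc$, containing $[0,\infty]$, whose only convex open subsets are $\emptyset$, $\Cc\diff\{0\}$ and $\Cc$. All its non-zero points are barycenters of the same valuations (Theorem~\ref{thm:main}).
\item For every set of semitopological cones, there is a $\Vw$-algebra, containing $[0,\infty]$, on which all continuous linear maps to those cones are constant away from $0$ (Theorem~\ref{thm:test} and Corollary~\ref{cor:cogen}).
\item There is a $\Vw$-algebra in which barycenters are unique and which is not locally convex (Theorem~\ref{thm:sep}). For the monad of probability measures, there is a Polish one (Theorem~\ref{thm:Polish}).
\end{itemize}

\subsection*{Applications}
The first result separates Heckmann's notion of local convexity \cite{Heckmann}, which is the weak one, from Keimel's \cite{Keimel}. It also shows that the separation theory of \cite{Keimel} does not extend to the former. This concerns domain theory as well: $\Cc$ carries its Scott topology, and is an algebra of the probabilistic powerdomain monad on dcpos. The second result shows that the definition of barycenters cannot be repaired by replacing $[0,\infty]$ with any fixed set of other cones.

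\subsection*{Related work}
On compact Hausdorff convex sets, the two forms of local convexity agree, by theorems of Lawson \cite{Lawson} and Roberts \cite{Roberts78}. Theorem~\ref{thm:Polish} shows that compactness cannot be traded for complete metrizability and separability. The algebras of the monad of probability measures are locally convex on compact Hausdorff spaces \cite{Swirszcz} and on compact ordered spaces \cite{KeimelMonad}. For cones, the closest work is \cite{GLJ24}, where every locally convex, locally convex-compact, sober topological cone is shown to be a $\Vw$-algebra. See \cite{GL25} for an extension to barycentric algebras.

Convex sets with few affine functionals are classical: the spaces $L^p$ with $p<1$, or Roberts' compact convex set without extreme points \cite{Roberts77}. They are not weakly locally convex, hence they are not algebras. Gao, Leung and Xanthos \cite{GLX} give weakly locally convex subsets of $L^0$ whose topology is not the $L^1$ topology of any equivalent probability measure, which is a different phenomenon. We know of no earlier weakly locally convex topological cone that is not locally convex.

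Our strategy is to start from a cone of monotonic functions on an ordered set, and to replace each function $x$ by $q\mapsto\sup_{p\prec q}x(p)$, for a suitable relation $\prec$. If $\prec$ had the interpolation property, the result would be an algebra, but suprema along ascending $\prec$-chains would be lower semicontinuous linear functionals. We build a relation that interpolates only in the limit. That is enough to obtain an algebra, and it leaves no room for functionals. Attaching convergent sequences again and again, as we do, is in the spirit of the space of Arhangel'ski\u\i\ and Franklin \cite{AF}. The statement of Theorem~\ref{thm:test} is modeled on Herrlich's theorem about regular spaces with only constant maps to a given space \cite{Herrlich}.

\section{Cones, valuations, algebras}

Our conventions are those of \cite{GLJ24}, and \cite{GL13} is a general reference. We give $\Rp=[0,\infty[$ and $\creal=[0,\infty]$ their Scott topologies, and we let $0\cdot\infty=0$. Continuous maps to $\creal$ are called \emph{lower semicontinuous}. The specialization ordering of a $T_0$ space is written $\leq$. Continuous maps are monotonic, and the sets $\dc x=\{y\mid y\leq x\}$ are closed.

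A \emph{cone} is a module over the semiring $\Rp$. It is \emph{semitopological}, resp.\ \emph{topological}, if it has a $T_0$ topology that makes addition and scalar multiplication separately, resp.\ jointly, continuous. We write $\Cc^*$ for the set of lower semicontinuous linear maps from a semitopological cone $\Cc$ to $\creal$. We call $\Cc$ \emph{linearly separated} if $x\leq y$ holds as soon as $\Lambda(x)\leq\Lambda(y)$ for all $\Lambda\in\Cc^*$.

\begin{prop}[Theorem~9.1 of \cite{Keimel}]\label{prop:sep}
Let $A$ be a non-empty convex subset of a semitopological cone $\Cc$, and $U$ be a convex open set disjoint from $A$. There is a $\Lambda\in\Cc^*$ such that $\Lambda\leq1$ on $A$ and $\Lambda>1$ on $U$.
\end{prop}

A \emph{continuous valuation} on a space $X$ is a strict, modular, Scott-continuous map from its lattice of open sets to $\creal$. The integral $\int h\,d\nu$ of a lower semicontinuous map $h$ is linear in $h$ and in $\nu$, and commutes with arbitrary directed suprema in $h$. The space $\Vw X$ of continuous valuations has the coarsest topology that makes all the maps $\nu\mapsto\int h\,d\nu$ lower semicontinuous. This defines a monad on $T_0$ spaces. Its unit is $x\mapsto\delta_x$, its action on a map $f$ is $\nu\mapsto f[\nu]$, its multiplication is written $m$, and
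\[
\int h\,d\delta_x=h(x),\qquad
\int h\,df[\nu]=\int h\circ f\,d\nu,\qquad
\int h\,dm(\varpi)=\int_\nu\Bigl(\int h\,d\nu\Bigr)d\varpi.
\]
See \cite[Section~2]{GLJ19} for all this. A \emph{$\Vw$-algebra} is a $T_0$ space $X$ with a continuous map $\alpha\colon\Vw X\to X$ such that $\alpha(\delta_x)=x$ and $\alpha\circ m=\alpha\circ\Vw\alpha$. A \emph{barycenter} of a continuous valuation $\nu$ on a semitopological cone $\Cc$ is a point $x$ such that $\Lambda(x)=\int\Lambda\,d\nu$ for all $\Lambda\in\Cc^*$.

\begin{prop}[Section~4.1 of \cite{GLJ19}]\label{prop:alg}
With $x+y=\alpha(\delta_x+\delta_y)$ and $a\cdot x=\alpha(a\delta_x)$, every $\Vw$-algebra is a weakly locally convex, sober topological cone, in which $\alpha(\nu)$ is a barycenter of $\nu$. Morphisms of algebras are linear.
\end{prop}

The displayed formulae show that $\creal$ is an algebra, with structure map $\nu\mapsto\int t\,d\nu$. As for any monad, products of algebras are algebras. So is any \emph{subalgebra} of $(X,\alpha)$, namely any subspace $Y$, with inclusion map $i$, such that $\alpha(i[\nu])\in Y$ for all $\nu\in\Vw Y$.

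Finally, we need a few facts on de Brecht's \emph{quasi-Polish} spaces \cite{deBrecht}. They are second-countable, they include $\creal$ and all Polish spaces, and they are closed under countable products and $\mathbf\Pi^0_2$ subspaces. A $\mathbf\Pi^0_2$ set is a countable intersection of sets that are each the union of an open set and a closed set. An example is $\{x\mid f(x)\leq g(x)\}$, for $f$ and $g$ lower semicontinuous. Every metrizable quasi-Polish space is Polish.

\section{An algebra with three convex open sets}

We obtain our algebras as images of kernel operators that satisfy Jensen's inequality.

\begin{lem}\label{lem:kernel}
Let $(X,\alpha)$ be a $\Vw$-algebra and $D\colon X\to X$ be a continuous map such that $DDx=Dx\leq x$ and $D\alpha(\nu)\leq\alpha(D[\nu])$, for all $x$ and $\nu$. Then
\begin{equation}\label{eq:jensen}
D\alpha(\nu)=D\alpha(D[\nu])\qquad\text{for all }\nu\in\Vw X.
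\end{equation}
Let $Y$ be the image of $D$, $i\colon Y\to X$ be the inclusion, and $r\colon X\to Y$ be the corestriction of $D$. Then $\beta=r\circ\alpha\circ\Vw i$ makes $Y$ a $\Vw$-algebra and $r$ a morphism of algebras.
\end{lem}
\begin{proof}
For every open set $U$ we have $D^{-1}(U)\subseteq U$, so $D[\nu]\leq\nu$. Therefore $D\alpha(\nu)\leq\alpha(D[\nu])\leq\alpha(\nu)$, and applying $D$ gives \eqref{eq:jensen}. That equation says that $r\circ\alpha=\beta\circ\Vw r$. Clearly $\beta$ is continuous and $\beta(\delta_y)=y$. Finally,
\begin{align*}
\beta\circ\Vw\beta
&=\beta\circ\Vw r\circ\Vw\alpha\circ\Vw\Vw i
=r\circ\alpha\circ\Vw\alpha\circ\Vw\Vw i\\
&=r\circ\alpha\circ m\circ\Vw\Vw i
=r\circ\alpha\circ\Vw i\circ m=\beta\circ m.\qedhere
\end{align*}
\end{proof}

Let $\kappa$ be an infinite regular cardinal. Only $\kappa=\omega$ matters outside Section~\ref{sec:test}. We build directed graphs $P_0\subseteq P_1\subseteq\cdots$, with union $P$, whose edges are either \emph{weak} ($\to$) or \emph{strong} ($\Rightarrow$). We write $p\sqsubseteq q$ if there is a path, possibly empty, from $p$ to $q$. We write $p\prec q$ if there is one that contains a strong edge.

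The graph $P_0$ has one vertex $\top$ and no edge. We obtain $P_{n+1}$ from $P_n$ by adding the following, where all the added vertices are distinct.
\begin{itemize}
\item For each $p\in P_n$, a new vertex, called a \emph{leaf}, with a strong edge to $p$.
\item For each pair $a\prec b$ in $P_n$ and each approach $(b_k)_{k<\kappa}$ to $b$ in $P_n$, a \emph{comb}. This consists of new vertices $s_k$ and $t_k$, for $k<\kappa$, with the edges
\[
s_j\to s_k\quad(j<k),\qquad s_k\to a,\qquad s_k\Rightarrow t_k,\qquad t_k\Rightarrow b_k.
\]
Its \emph{spine} is $(s_k)_{k<\kappa}$, its \emph{teeth} are the vertices $t_k$, and its \emph{tip} is the old vertex $a$.
\end{itemize}
Here an \emph{approach} to $b$ in $P_n$ is either the constant family $b_k=b$, or the spine of a comb of $P_n$ with tip $b$. A comb is made of the lower two rows of the following picture, $a$ excepted.
\[
\begin{array}{ccccccc}
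b_0&\sqsubseteq&b_1&\sqsubseteq&b_2&\cdots&b\\
\Uparrow&&\Uparrow&&\Uparrow\\
t_0&&t_1&&t_2&\cdots\\
\Uparrow&&\Uparrow&&\Uparrow\\
s_0&\to&s_1&\to&s_2&\cdots&a
\end{array}
\]
Whenever a comb is under discussion, the letters $a,b,b_k,s_k,t_k$ refer to it. No edge leaves $P_n$, so the relations $\sqsubseteq$ and $\prec$ on $P_n$ do not change at later stages.

A map $x$ from $P$, or from $P_n$, to $\creal$ is \emph{admissible} if it is monotonic with respect to $\sqsubseteq$ and $x(a)=\sup_kx(s_k)$ for every comb in its domain. We will often use the following: if $x$ is admissible and takes finitely many values, and $(b_k)$ is an approach to $b$, then $x(b_k)=x(b)$ for all large enough $k$. We identify constant maps with their values. For every $x\colon P\to\creal$, let
\[
Dx(q)=\sup_{p\prec q}x(p).
\]
The operator $D$ commutes with pointwise suprema. Because of the leaves, the supremum is never empty. Hence $Dx\geq\inf x$, and $D(c+x)=c+Dx$ for every constant $c$.

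\begin{lem}\label{lem:D}
If $x\colon P\to\creal$ is admissible, then so is $Dx$, and $DDx=Dx\leq x$.
\end{lem}
\begin{proof}
The map $Dx$ is monotonic, since $p\prec q\sqsubseteq q'$ implies $p\prec q'$. Also, $Dy\leq y$ for every monotonic map $y$. Let $(b_k)$ be an approach to $b$. For each $a\prec b$, some comb was built on these data, and then
\[
x(a)=\sup_kx(s_k)\leq\sup_kDx(t_k)\leq\sup_kDDx(b_k).
\]
Therefore $Dx(b)\leq\sup_kDDx(b_k)\leq\sup_kDx(b_k)\leq Dx(b)$. On constant approaches this gives $DDx=Dx$. On spines it shows that $Dx$ is admissible.
\end{proof}

We define two subspaces of the product $\creal^P$:
\begin{align*}
\Ce_\kappa&=\{x\text{ admissible}\mid x(p)\leq2x(q)\text{ for all }p,q\in P\},\\
\Cc_\kappa&=\{x\in\Ce_\kappa\mid Dx=x\}.
\end{align*}
An element of $\Ce_\kappa$ is $0$, or $\infty$, or lies between two positive finite constants. Every neighborhood of $x$ in $\Ce_\kappa$ contains $\{y\in\Ce_\kappa\mid y\geq x\text{ on }F\}$ for some finite $F\subseteq P$.

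\begin{prop}\label{prop:C}
The space $\Ce_\kappa$ is a $\Vw$-algebra, with $\alpha(\nu)(p)=\int x(p)\,d\nu$, and $D$ satisfies the assumptions of Lemma~\ref{lem:kernel} on it. Hence $\Cc_\kappa$ is a $\Vw$-algebra, and $D\colon\Ce_\kappa\to\Cc_\kappa$ is continuous and linear. The constants form a subalgebra of $\Cc_\kappa$ isomorphic to $\creal$.
\end{prop}
\begin{proof}
Integration preserves the inequalities $x(p)\leq x(q)$ and $x(p)\leq2x(q)$. It preserves the equations $x(a)=\sup_kx(s_k)$ because those suprema are directed. So $\Ce_\kappa$ is a subalgebra of $\creal^P$. By Lemma~\ref{lem:D} and since $\inf x\leq Dx\leq x$, the operator $D$ maps $\Ce_\kappa$ to itself, and is idempotent there. It is continuous because suprema of lower semicontinuous maps are lower semicontinuous. Finally,
\[
D\alpha(\nu)(q)=\sup_{p\prec q}\int x(p)\,d\nu\leq\int Dx(q)\,d\nu=\alpha(D[\nu])(q).
\]
The last claim holds because $D$ fixes the constants.
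\end{proof}

The cone operations of $\Ce_\kappa$ are pointwise. In $\Cc_\kappa$, scalar multiplication is pointwise, but the sum of $x$ and $y$ is $D(x+y)$. Between functions on $P$, the sign $+$ will always denote the pointwise sum.

The next three lemmata rule out linear functionals. Informally, a functional $f$ with $f\circ D=f$ cannot see the difference between $u$ and $Du$. We make that difference at least $1$ on $P_n$, so that $f$ puts no mass on $P_n$. Lower semicontinuity, however, forces $f$ to put most of its mass on some $P_n$.

\begin{lem}\label{lem:uv}
For every $n$, there are an integer $M\geq1$ and admissible maps $u,v\colon P\to\{0,\ldots,M\}$ such that $Du\leq v\leq u$ on $P$, and $v+1=u$ on $P_n$.
\end{lem}
\begin{proof}
We first build, by induction on $n$, a bounded admissible map $h$ from $P_n$ to the positive integers that increases strictly along strong edges. On $P_0$, let $h(\top)=1$. Given $h$ on $P_n$, let $h'=2h+1$ on $P_n$, and $h'=1$ on the new leaves. For each new comb, pick $k_0$ such that $h(b_k)=h(b)$ for $k\geq k_0$, and let
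\[
(h'(s_k),h'(t_k))=
\begin{cases}
(1,2)&\text{if }k<k_0,\\
(h'(a),h'(a)+1)&\text{if }k\geq k_0.
\end{cases}
\]
Since $h'\geq3$ on $P_n$ and $h'(a)+2\leq h'(b)$, the map $h'$ is as required on $P_{n+1}$.

Now fix $n$, let $M=\max h$, and let $u=h$, $v=h-1$ on $P_n$. We extend $u$ and $v$ stage by stage, keeping them admissible and maintaining the conditions
\[
v\leq u\leq M,\qquad u(p)\leq v(q)\text{ for every strong edge }p\Rightarrow q.
\]
These conditions make $u$ and $v$ monotonic along strong edges. Together with monotonicity along weak edges, they give $u(p)\leq v(q)$ whenever $p\prec q$. In the end, that is the inequality $Du\leq v$.

On new leaves let $u=v=0$. For a new comb, pick $k_0$ such that $v(b_k)=v(b)$ for $k\geq k_0$. For $k<k_0$, let $u=v=0$ at $s_k$ and $t_k$. For $k\geq k_0$, let
\[
v(s_k)=v(a),\qquad u(s_k)=v(t_k)=u(t_k)=u(a).
\]
Both maps increase along the spine and reach their value at $a$. The condition on strong edges is trivial where $u$ vanishes. For $k\geq k_0$ it holds since $u(s_k)=v(t_k)$ and $u(t_k)=u(a)\leq v(b)=v(b_k)$.
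\end{proof}

\begin{lem}\label{lem:teeth}
Let $g\in P$. For every comb, and for all but finitely many $k$, $g\sqsubseteq t_k$ implies $g\sqsubseteq a$.
\end{lem}
\begin{proof}
We partition $P$ into blocks: $\{\top\}$, the individual leaves, and the combs. The edges that leave a block end in at most two blocks, which were created at earlier stages. By induction on the stage of $g$, the paths from $g$ visit only finitely many blocks.

Moreover, at most two teeth are targets of edges that leave a given block. For a comb, these can only be $a$ and $b$, since a non-constant approach contains no tooth. Let $T$ consist of $g$ and of the teeth that are targets of edges leaving the visited blocks. This is a finite set. If $g\sqsubseteq t_k$ and $t_k\notin T$, the last edge of a path from $g$ to $t_k$ must be $s_k\Rightarrow t_k$. Then $g\sqsubseteq s_k\sqsubseteq a$.
\end{proof}

\begin{lem}\label{lem:key}
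Let $n,M,u,v$ be as in Lemma~\ref{lem:uv}, and let $G\subseteq P$ have cardinality less than $\kappa$. There are admissible maps $v'\colon P\to\{0,\ldots,M\}$ and $w\colon P\to\{0,1\}$ such that
\[
v'\geq v\text{ on }G,\qquad w=1\text{ on }P_n,\qquad v'+w\leq u\text{ on }P.
\]
\end{lem}
\begin{proof}
Let $v_G(p)=\max\{v(g)\mid g\in G,\ g\sqsubseteq p\}$, where $\max\emptyset=0$. This map is monotonic, it is below $v$, and it agrees with $v$ on $G$. By Lemma~\ref{lem:teeth} and the regularity of $\kappa$, on each comb we have $v_G(t_k)\leq v_G(a)$ for all large enough $k$.

We let $(v',w)=(v,1)$ on $P_n$. We extend both maps stage by stage, keeping them admissible and maintaining
\begin{equation}\label{eq:inv}
v_G\leq v',\qquad v'+w\leq u.
\end{equation}
For a new comb, pick $k_0$ such that, for all $k\geq k_0$,
\[
v_G(t_k)\leq v_G(a),\quad u(s_k)=u(a),\quad v'(b_k)=v'(b),\quad w(b_k)=w(b).
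\]
Call $s_k$ and $t_k$ \emph{late} if $k\geq k_0$. Call all other new vertices, including the leaves, \emph{early}. We give $(v',w)$ the value $(v_G(p),0)$ at each early vertex $p$, and the value $(v'(a),w(a))$ at each late vertex of a comb with tip $a$.

At early vertices, \eqref{eq:inv} holds since $v_G\leq v\leq u$. At a late vertex $p$, it holds since $v_G(p)\leq v_G(a)$ and $u(a)\leq u(p)$. For an edge from an early vertex $p$ to a vertex $q$, we have $w(p)=0$ and $v'(p)=v_G(p)\leq v_G(q)\leq v'(q)$. An edge from a late vertex goes to a late vertex of the same comb, to $a$, or to some $b_k$ with $k\geq k_0$. The maps $v'$ and $w$ do not decrease along it, since $a\sqsubseteq b$. Finally, both maps reach their value at $a$ on the spine. Hence they are admissible.
\end{proof}

\begin{lem}\label{lem:kill}
If $f\in\Ce_\kappa^*$ and $f\circ D=f$, then $f(1)$ is $0$ or $\infty$.
\end{lem}
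\begin{proof}
Otherwise we may scale $f$ so that $f(1)=1$. Then $f$ is finite on bounded maps. Since $f(2)=2$ and $f$ is lower semicontinuous, there is an $n$ such that $f(y)>3/2$ for every $y\in\Ce_\kappa$ with $y\geq2$ on $P_n$.

Take $M,u,v$ from Lemma~\ref{lem:uv}. The maps $M+u$ and $M+v$ are in $\Ce_\kappa$, and
\begin{equation}\label{eq:uv}
f(M+u)=f(M+Du)\leq f(M+v).
\end{equation}
There is a finite set $G$ such that $f(y)>f(M+v)-1/2$ for every $y\in\Ce_\kappa$ with $y\geq M+v$ on $G$. Take $v',w$ from Lemma~\ref{lem:key}. The maps $M+v'$ and $1+w$ are in $\Ce_\kappa$, and
\begin{equation}\label{eq:key}
(M+v')+(1+w)\leq(M+u)+1.
\end{equation}
The value of $f$ on the left-hand side is strictly larger than $f(M+v)-1/2+3/2$. By \eqref{eq:uv}, its value on the right-hand side is at most $f(M+v)+1$. This is a contradiction.
\end{proof}

From now on, we write $\Ce$ for $\Ce_\omega$ and $\Cc$ for $\Cc_\omega$.

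\begin{thm}\label{thm:main}
The $\Vw$-algebra $\Cc$ contains $\creal$ as a subalgebra, and has the following properties.
\begin{enumerate}
\item The only elements of $\Cc^*$ are $0$ and $\infty\cdot\chi_{\Cc\diff\{0\}}$. Hence every non-zero point is a barycenter of every continuous valuation $\nu$ such that $\nu(\Cc\diff\{0\})>0$.
\item The only convex open subsets of $\Cc$ are $\emptyset$, $\Cc\diff\{0\}$ and $\Cc$. Hence $\Cc$ is a weakly locally convex, sober topological cone that is not locally convex.
\item $\Cc$ is quasi-Polish. It is a complete lattice, and its topology is the Scott topology.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The set $\Cc\diff\{0\}=\{x\mid x(\top)>0\}$ is open, and a sum is zero only if both summands are. So both maps are in $\Cc^*$. Conversely, let $\Lambda\in\Cc^*$. By Proposition~\ref{prop:C}, Lemma~\ref{lem:kill} applies to $\Lambda\circ D$, so $\Lambda(1)$ is $0$ or $\infty$. In the first case, $\Lambda$ vanishes on all finite constants. It then vanishes on their limit $\infty$, which is the largest element, so $\Lambda=0$. In the second case, $\Lambda(x)=\infty$ for all $x\neq0$, since such an $x$ is above a positive constant.

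(2) Let $U$ be convex, open and non-empty, and suppose that some $x\neq0$ is outside $U$. Proposition~\ref{prop:sep} gives a non-zero $\Lambda\in\Cc^*$ with $\Lambda(x)\leq1$, contradicting (1). In particular, the open neighborhood $\{x\mid x(\top)>1\}$ of $2$ contains no non-empty convex open set. The rest is by Proposition~\ref{prop:alg}.

(3) The set $P$ and the set of combs are countable. Hence $\Cc$ is defined inside $\creal^P$ by countably many inequalities between lower semicontinuous maps, and is quasi-Polish. Its specialization ordering is pointwise, and it is closed under pointwise suprema. So it is a complete lattice, and its open sets are Scott-open.

Conversely, let $U$ be Scott-open. Since $\Cc$ is first-countable, it suffices to show that every sequence $(x_i)$ that converges to a point $x\in U$ is eventually in $U$. Convergence means that $\liminf_ix_i\geq x$ pointwise. Let $y_j=\min(x,\inf_{i\geq j}x_i)$, pointwise. These maps are monotonic, satisfy $y_j(p)\leq2y_j(q)$, and increase to $x$.

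We claim that $y_j$ is admissible. Consider a comb and a real number $r<y_j(a)$. For some $k$ we have $x(s_k)>r$, hence $x_i(s_k)>r$ for all but finitely many $i$. Each remaining index $i\geq j$ satisfies $x_i(a)>r$. By increasing $k$ we therefore obtain $x_i(s_k)>r$ for all $i\geq j$, so that $y_j(s_k)\geq r$.

Thus $y_j\in\Ce$, and the elements $Dy_j$ of $\Cc$ increase to $Dx=x$. Some $Dy_j$ is in $U$, and $x_i\geq Dy_j$ for all $i\geq j$.
\end{proof}

\begin{rem}
By restricting its structure map $\beta$, we see that $\Cc$ is an algebra of the monads of subprobability and of probability valuations. By (3), it is also an algebra of the corresponding three monads on dcpos, including that of Jones and Plotkin \cite{JP}. Indeed, the topology of $\Vw\Cc$ is coarser than its Scott topology, so $\beta$ is Scott-continuous. For a continuous valuation $\varpi$ on that Scott topology, $m(\varpi)$ and $\beta[\varpi]$ depend only on the restriction of $\varpi$ to the open subsets of $\Vw\Cc$, so the algebra laws carry over.
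\end{rem}

\begin{rem}
The cone $\Cc$ is not locally compact, so it has no bearing on the conjecture of \cite{CEK} about stably compact algebras. Suppose that $Q\subseteq\{x\mid x(\top)>1\}$ is a compact neighborhood of $2$. For $n$ large enough, $Q$ contains $D(1+w)$ for every admissible $w\colon P\to\{0,1\}$ that equals $1$ on $P_n$. Those points form a filtered family, so by compactness some $x\in Q$ is below all of them. Given $a\prec\top$, take a comb with tip $a$ that is disjoint from $P_n$. The thresholds $k_0$ in the proof of Lemma~\ref{lem:key} may be arbitrarily large, so each $s_k$ is a zero of some such $w$. Hence $x(a)\leq1$, and $x(\top)=Dx(\top)\leq1$, which is impossible.
\end{rem}

\section{Would other test cones help?}\label{sec:test}

One may try to rescue the definition of barycenters by testing against continuous linear maps with values in other algebras than $\creal$. For $\Cc$, the identity map would do. But no choice works for all algebras at once.

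\begin{thm}\label{thm:test}
Let $\kappa$ be an uncountable regular cardinal, and $\Cb$ be a semitopological cone in which every point has a base of fewer than $\kappa$ neighborhoods. Every continuous linear map from $\Cc_\kappa$ to $\Cb$ is constant on $\Cc_\kappa\diff\{0\}$.
\end{thm}
\begin{proof}
Composing the given map with $D$, we obtain a continuous linear map $f\colon\Ce_\kappa\to\Cb$ such that $f\circ D=f$. Let $e=f(1)$.

Fix $n$, take $M,u,v$ from Lemma~\ref{lem:uv}, and let $z=f(M+v)$. For each basic neighborhood $W$ of $z$, there is a finite set $G_W$ such that $f(x)\in W$ whenever $x\geq M+v$ on $G_W$. The union $G$ of these sets has cardinality less than $\kappa$. Let $v'$ and $w_n$ be given by Lemma~\ref{lem:key}. Then $f(M+v')$ is in every neighborhood of $z$, so $z\leq f(M+v')$. The relations \eqref{eq:uv} and \eqref{eq:key} hold as before. With $y=f(1+w_n)$, they give
\[
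z+y\leq z+e.
\]
We cancel $z$ by the usual argument. By induction, $z+jy\leq z+je$ for every integer $j\geq1$. Since $0\leq z\leq2Me$, we obtain $\frac j{j+2M}\,y\leq e$. Since $\dc e$ is closed and scalar multiplication is continuous, $y\leq e$.

We have shown that $f(1+w_n)\leq e$ for every $n$. The sequence $(1+w_n)$ converges to $2$, so $2e=f(2)\leq e$. Hence $2e=e$, and $f(2^j)=e$ for every $j\in\mathbb Z$. Every element of $\Ce_\kappa$ other than $0$ and $\infty$ lies between two such constants, and is therefore mapped to $e$. So is $\infty$, by monotonicity and continuity.
\end{proof}

A set $\mathcal S$ of objects of a category is \emph{cogenerating} if any two distinct parallel morphisms remain distinct after composition with some morphism to an object of $\mathcal S$. By Proposition~\ref{prop:sep}, $\creal$ alone cogenerates the locally convex cones.

\begin{cor}\label{cor:cogen}
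The category of $\Vw$-algebras has no cogenerating set. Neither has the category of weakly locally convex topological cones, or of the sober ones, with continuous linear maps.
\end{cor}
\begin{proof}
Given $\mathcal S$, choose $\kappa$ so large that Theorem~\ref{thm:test} applies to all its members. No morphism to a member of $\mathcal S$ distinguishes the morphisms $t\mapsto t$ and $t\mapsto2t$ from $\creal$ to the constants of $\Cc_\kappa$.
\end{proof}

\section{Do unique barycenters force local convexity?}

The main theorem of \cite{GLJ24} concludes that barycenters exist, are unique, and depend continuously on the valuation. The cone $\Cc$ fails uniqueness, so one might still hope that the full conclusion implies local convexity. It does not.

\begin{thm}\label{thm:sep}
There is a linearly separated $\Vw$-algebra that is not locally convex. In it, every continuous valuation has a unique barycenter, and the barycenter map is continuous.
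\end{thm}
\begin{proof}
The second sentence follows from the first and Proposition~\ref{prop:alg}. Let $I$ be an uncountable set, and write $|\xi|=\sum_{i\in I}\xi_i$ for $\xi\in\creal^I$. We consider the cone
\[
\Ca=\{(\xi,x)\in\creal^I\times\Ce\mid|\xi|\leq\inf x\},
\]
the linear maps $\ell_i\colon\Ca\to\Ce$ defined by $\ell_i(\xi,x)=x+\infty\cdot\xi_i$, and the linear map
\[
e\colon\Ca\to\creal^I\times\Ce^I\times\Cc,\qquad e(\xi,x)=\bigl(\xi,(\ell_i(\xi,x))_{i\in I},Dx\bigr).
\]
Suppose that $\xi\leq\xi'$ and $\ell_i(\xi,x)\leq\ell_i(\xi',x')$ for all $i$. Then $x\leq x'$, because either $x'=\infty$, or $|\xi'|<\infty$ and some $\xi'_i$ is zero. Hence $e$ is injective, and we give $\Ca$ the topology that makes $e$ an embedding. By the same observation, the functionals $\xi_i$ and $\ell_i(\xi,x)(p)$ determine the specialization ordering, so $\Ca$ is linearly separated.

We claim that the image of $e$ is a subalgebra. For $\nu\in\Vw\Ca$, let $\bar\xi$, $\bar\ell_i$ and $\bar d$ be the coordinatewise integrals of $\xi$, $\ell_i$ and $Dx$. The structure map of the product sends $e[\nu]$ to $(\bar\xi,(\bar\ell_i)_i,D\bar d)$. The number $|\bar\xi|=\int|\xi|\,d\nu$ is a lower bound of $\bar d$ and of each $\bar\ell_i$. If it is infinite, our point is therefore $e(\bar\xi,\infty)$.

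Otherwise, pick $j$ with $\bar\xi_j=0$, and let $\bar x=\bar\ell_j$. Then $(\bar\xi,\bar x)\in\Ca$. The integral of $\infty\cdot\xi_i$ is $\infty\cdot\bar\xi_i$, by Scott-continuity. Integrating $\ell_i+\infty\cdot\xi_j=\ell_j+\infty\cdot\xi_i$, we obtain $\bar\ell_i=\ell_i(\bar\xi,\bar x)$. Integrating $D\ell_j(\xi,x)=Dx+\infty\cdot\xi_j$, we obtain $\alpha(D[\ell_j[\nu]])=\bar d$, whence $D\bar x=D\bar d$ by \eqref{eq:jensen}. So our point is $e(\bar\xi,\bar x)$, and $\Ca$ is an algebra.

Suppose that a convex open neighborhood of $(0,2)$ is included in the open set $\{(\xi,x)\mid Dx(\top)>1\}$. By Proposition~\ref{prop:sep}, there is a $\Lambda\in\Ca^*$ such that $\Lambda(0,2)>1$, and $\Lambda(\xi,x)\leq1$ whenever $x\leq1$. Then $f(x)=\Lambda(0,x)$ defines an element of $\Ce^*$, with $1/2<f(1)\leq1$.

Fix $x\in\Ce$ and $\epsilon>0$. For each non-empty finite $J\subseteq I$, let
\[
z_J=(0,Dx)+\epsilon\cdot(\chi_J/|J|,1).
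\]
As $J$ grows, $z_J$ converges to $(0,x)$, since $\ell_i(z_J)=\infty$ for $i\in J$ and $D(Dx+\epsilon)\geq Dx$. Since $\Lambda(z_J)\leq f(Dx)+\epsilon$, we get $f(x)\leq f(Dx)+\epsilon$. Therefore $f\circ D=f$, contradicting Lemma~\ref{lem:kill}.
\end{proof}

Non-trivial topological cones are never Hausdorff, but that is not the cause of these phenomena. Let $\mathcal PK$ denote the space of Borel probability measures on a Polish space $K$, with the weak topology. This defines Giry's monad on Polish spaces \cite{Giry}.

We will use the algebraic sandwich theorem: if $\psi\leq g$ are real-valued maps on a convex set, with $\psi$ concave and $g$ convex, then some affine map lies between them. This is the sandwich theorem of \cite[Section~1.2]{FL}, applied to the cone over the convex set.

\begin{thm}\label{thm:Polish}
There are a convex subset $K$ of the Hilbert cube and a Polish topology on $K$, finer than the product topology, with the following properties.
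\begin{enumerate}
\item Coordinatewise integration is a continuous map from $\mathcal PK$ to $K$, and makes $K$ a $\mathcal P$-algebra.
\item Every point of $K$ has a base of closed convex neighborhoods.
\item Some point of $K$ has no base of convex open neighborhoods.
\end{enumerate}
\end{thm}
\begin{proof}
We keep $\kappa=\omega$. A \emph{modulus} for a monotonic map $x\colon P\to[0,1]$ is a family $\theta$ of numbers $\theta_{c,k}\in[0,1]$, indexed by combs $c$ and integers $k$, such that for each $c$, the sequence $(\theta_{c,k})_k$ is non-increasing, tends to $0$, and satisfies $x(a)\leq x(s_k)+\theta_{c,k}$. Such a map $x$ has a modulus if and only if it is admissible, and finitely many admissible maps have a common modulus.

Let $K$ be the set of pairs $z=((y_j)_{j\in\mathbb N},\theta)$, where $y_0\geq y_1\geq\cdots$ are monotonic maps from $P$ to $[0,1]$ and $\theta$ is a modulus for $y_z=\inf_jy_j$. This is a convex subset of a countable power $H$ of $[0,1]$, and $z\mapsto y_z$ is affine. We give $K$ the topology generated by the usual, Hausdorff, topology of $H$ and by the sets
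\[
O(q,r)=\{z\in K\mid Dy_z(q)>r\},\qquad q\in P,\ r\in\mathbb Q.
\]

\emph{Proof of (2).} Let $z\in O(q,r)$. Since $Dy_z=DDy_z$, there are $p\prec q$ and $r'>r$ such that $z\in O(p,r')$. Then
\[
O(p,r')\subseteq\{z'\in K\mid y_{z'}(p)\geq r'\}\subseteq O(q,r),
\]
and the middle set is closed and convex. Claim (2) follows by taking finite intersections of such sets and of closed boxes.

\emph{The space $K$ is Polish.} It is Hausdorff, second-countable, and regular by (2), hence metrizable. It is homeomorphic to the subspace $\{(z,Dy_z)\mid z\in K\}$ of $H\times\creal^P$. By Lemma~\ref{lem:D}, for $z\in K$, the equation $x=Dy_z$ is equivalent to $Dy_z\leq x\leq y_z$ and $x\leq Dx$. Hence that subspace is defined by the closed monotonicity conditions on $(y_j)$ and $\theta$, and by the countably many inequalities
\begin{gather*}
\inf\nolimits_k\theta_{c,k}\leq0,\qquad y_z(a)\leq y_j(s_k)+\theta_{c,k},\qquad y_z(p)\leq x(q)\quad(p\prec q),\\
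x(p)\leq y_j(p),\qquad x(p)\leq Dx(p).
\end{gather*}
In the first line, the left-hand sides are upper semicontinuous and the right-hand sides are lower semicontinuous, so these define $G_\delta$ sets. In the second line, both sides are lower semicontinuous. So the subspace is $\mathbf\Pi^0_2$, and $K$ is quasi-Polish, hence Polish.

\emph{Proof of (1).} For $\mu\in\mathcal PK$, let $\bar z\in H$ be the coordinatewise integral of $z$. By dominated convergence, $y_{\bar z}=\int y_z\,d\mu$ and $\bar z\in K$. The algebra laws hold coordinatewise, and the coordinates of $\bar z$ are continuous in $\mu$. Applying $D$ to the inequalities $Dy_{\bar z}\leq\int Dy_z\,d\mu\leq y_{\bar z}$, we obtain
\[
Dy_{\bar z}(q)=\sup_{p\prec q}\int Dy_z(p)\,d\mu,
\]
which is lower semicontinuous in $\mu$. This proves (1). In particular, convex combinations are jointly continuous in $K$.

\emph{Proof of (3).} Let $z_0$ be the point where $y_j=1$ for all $j$ and $\theta=0$. Suppose that $W$ is convex and open, with $z_0\in W\subseteq O(\top,3/4)$. We will produce a fourth convex open subset of $\Cc$. Let
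\[
g(z)=\inf\{t\geq1\mid z_0+(z-z_0)/t\in W\}.
\]
Moving from $z_0$ to $z_0+(z-z_0)/t$ changes each coordinate, and each value $Dy(q)$, by at most $1/t$. Hence $g$ is bounded. It is convex and upper semicontinuous because $W$ is convex and open, and $g=1$ on $W$. Since $W\subseteq O(\top,3/4)$, it lies above the concave map $\psi(z)=4(1-\sup y_z)$.

We now adapt the argument behind Keimel's sandwich theorem \cite[Section~8]{Keimel}. By Zorn's Lemma, there is a maximal concave map $\ell$ with $\psi\leq\ell\leq g$. By maximality and the algebraic sandwich theorem, $\ell$ is affine. Its upper semicontinuous envelope is concave and is below $g$. Hence $\ell$ is upper semicontinuous.

Let $B$ be the convex set of admissible maps from $P$ to $[0,1]$. For $x\in B$ with modulus $\theta$, and $J\in\mathbb N$, let $z(x,J,\theta)$ be the point $((y_j)_j,\theta)$ of $K$ with $y_j=1$ for $j<J$ and $y_j=x$ for $j\geq J$. Let
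\[
h_J(x)=\ell(z(x,J,\theta))-\ell(z(1,0,\theta)).
\]
Since $\ell$ is affine, $\ell(z)-\ell(z')$ depends only on the vector $z-z'$. So $h_J(x)$ does not depend on $\theta$, and $h_J$ is affine. The maps $h_J$ are uniformly bounded. Let $h\colon B\to\mathbb R$ be their limit along a free ultrafilter on $\mathbb N$. Then $h$ is affine and $h(1)=0$. Choose $0<\epsilon\leq1/2$ such that $z(1,0,\theta)\in W$ whenever $\theta\leq\epsilon$. Every $x\leq\epsilon$ in $B$ has such a modulus, so
\begin{equation}\label{eq:small}
h(x)\geq4(1-\epsilon)-1\geq1\qquad\text{if }x\leq\epsilon.
\end{equation}
We claim the following.
\begin{itemize}
\item[$(*)$] If $x_n\leq x$ in $B$, if $x$ and all the $x_n$ have a common modulus $\theta$, and if $Dx_n\to Dx$ pointwise, then $\limsup_nh(x_n)\leq h(x)$.
\end{itemize}
Indeed, pick $J_n\geq n$ such that $h_{J_n}$ is within $2^{-n}$ of $h$ at both $x_n$ and $x$. Let $z'_n=((y_j)_j,\theta)$, where $y_j=x$ for $j<J_n$ and $y_j=x_n$ for $j\geq J_n$. Then $z'_n$ converges to $z'=z(x,0,\theta)$ in $K$. Moreover, $z'_n-z'=z(x_n,J_n,\theta)-z(x,J_n,\theta)$, so
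\[
h_{J_n}(x_n)-h_{J_n}(x)=\ell(z'_n)-\ell(z').
\]
Now $(*)$ follows from the upper semicontinuity of $\ell$. On a constant sequence, it gives $h(Dx)\leq h(x)$ for all $x\in B$.

Finally, let
\[
U=\{x\in\Cc\mid h(x')<1\text{ for some }x'\in B\text{ such that }x'\leq x\}.
\]
This set contains $1$, but not $\epsilon$, by \eqref{eq:small}. Let $x_1,x_2\in U$ have witnesses $x'_1,x'_2$, and let $\lambda\in[0,1]$. The convex combination of $x_1$ and $x_2$ in $\Cc$ is $D(\lambda x_1+(1-\lambda)x_2)$, and $D(\lambda x'_1+(1-\lambda)x'_2)$ is a witness for it. So $U$ is convex.

To see that $U$ is open, let $(x_n)$ converge in $\Cc$ to a point $x\in U$ with witness $x'$. The maps $x'_n=\min(x',x_n)$ are in $B$ and converge pointwise to $x'$ from below, so $Dx'_n\to Dx'$ pointwise. Let $\theta_{c,k}$ be the supremum of $y(a)-y(s_k)$, where $y$ ranges over $x'$ and all the $x'_n$. Given a comb and $\delta>0$, there is a $k$ such that $x'(s_k)>x'(a)-\delta$. Then $x'_n(s_k)>x'(a)-\delta\geq x'_n(a)-\delta$ for all but finitely many $n$, and increasing $k$ takes care of the others. Hence $\theta$ is a common modulus. By $(*)$, $h(x'_n)<1$ for all large $n$, so $x_n$ is eventually in $U$.

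Since $\Cc$ is first-countable, $U$ is open. This contradicts Theorem~\ref{thm:main}(2).
\end{proof}

\section{Conclusion}

Being able to average all continuous valuations, continuously and associatively, does not provide a cone with convex open sets or with linear functionals. The algebras that Choquet's definition describes form a proper subclass of the $\Vw$-algebras, and the locally convex algebras form a smaller class still. By Corollary~\ref{cor:cogen}, a description of all algebras cannot rest on separating points by maps to a fixed set of cones.

Our constructions leave the following questions open.
\begin{itemize}
\item Is there a Polish $\mathcal P$-algebra with more than one point and no non-empty proper convex open subset? The space $K$ of Theorem~\ref{thm:Polish} has many such subsets.
\item Can an example like $K$ be a convex subset of a topological vector space, with the subspace topology?
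\item Is every second-countable, linearly separated $\Vw$-algebra locally convex? The proof of Theorem~\ref{thm:sep} needs an uncountable index set.
\end{itemize}

\end{document}
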